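\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{redthm}{Reduced Theorem}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Complexity of Cantor attractors]{A short proof of the $n\log n$ bound for the complexity of Cantor attractors of unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Shen proved that if a non-flat $C^3$ unimodal map with only hyperbolic repelling cycles has a Cantor attractor, then every open cover of the attractor has complexity $O(n\log n)$. We give a shorter proof. It counts words in the itinerary of the critical point, where a passage through a central cascade is just a repetition of one word.
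\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of distinguishable orbit segments of a unimodal map $f$ on an invariant Cantor set $X$. Given an open cover $\cU$ of $X$, the \emph{topological complexity function} $p(\cU,n)$ is the least number of members of $\bigvee_{q=0}^{n-1}f^{-q}\cU$ needed to cover $X$. Its exponential growth rates determine the topological entropy, and it is bounded for every $\cU$ exactly when $f|X$ is equicontinuous \cite{BHM}.

We work with continuous maps $f:[0,1]\to[0,1]$ that increase strictly up to a point $c\in(0,1)$ and decrease strictly after it. Away from $c$, the map is $C^3$ with non-zero derivative. At $c$ it is \emph{non-flat}: for some $\ell>1$ and some local $C^3$ diffeomorphisms $\psi_0,\psi_1$ with $\psi_0(0)=c$ and $\psi_1(0)=f(c)$, we have $|\psi_1^{-1}\circ f\circ\psi_0(x)|=|x|^\ell$ near $0$. As in \cite{LS}, $\mathcal A_*$ is the class of such maps whose periodic points are all hyperbolic repelling.

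The \emph{basin} of a compact invariant set $X$ is $\{x:\omega(x)\subset X\}$. A \emph{Cantor attractor} is an invariant Cantor set whose basin has positive Lebesgue measure, and which has no smaller compact invariant subset with this property \cite{Mi}. Our aim is a new proof of the following result.

\begin{mainthm}[Li and Shen \cite{LS}]
Assume that $f\in\mathcal A_*$ and that $\omega(c)$ is a Cantor attractor. For every open cover $\cU$ of $\omega(c)$ there exists $C>0$ such that $p(\cU,n)\le Cn\log n$ for all $n>1$.
\end{mainthm}

For infinitely renormalizable maps the attractor is an adding machine and the complexity is bounded, so the interest lies in the remaining, \emph{wild}, attractors. These were discovered in \cite{BKNS}, and further examples appear in \cite{B,LS,AC}. For Fibonacci-like combinatorics a linear bound was obtained in \cite{BV}.

The proof in \cite{LS} bounds the number of children of \emph{every} deep critical pull back of a nice interval. Most of the work there goes into central cascades. One needs exponential contraction for the two-branch map at the bottom of a cascade \cite[\S3.2]{LS}, and one must carry a measure of ``empty space'' through the cascade \cite[\S4]{LS}. Neither step occurs below. An orbit that lingers in a cascade only repeats a word, and such repetitions contribute $O(n)$ words of length $n$ in total. The empty space is replaced by a gap at the boundary, which we follow only along last children. We do not recover the bound of \cite{LS} on the children of every pull back, as the Main Theorem does not require it.

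\medskip
\noindent\textbf{Sources.}
The strategy of comparing an exponential lower bound on empty space with the size of a central domain, by means of a density point, is due to Li and Shen. Lemmas~\ref{lem:time}, \ref{lem:second}(2), \ref{lem:nice} and~\ref{lem:density} are variants of steps in their paper, and are proved here in full. The function $\tau$ is Yoccoz's, see \cite{H}. Last children and the doubling of return times come from the enhanced nest of Kozlovski, Shen and van Strien \cite{KSS}. Counting words through a few positions that their first occurrences must cross is the idea behind Lempel--Ziv parsing and string attractors \cite{LZ,KP}. Apart from elementary properties of nice intervals, we quote only Proposition~\ref{prop:known} and Theorems~\ref{thm:cross} and~\ref{thm:real}, all of which predate \cite{LS}.

\section{Nice intervals and the critical itinerary}

Fix $f$ as in the Main Theorem. In this section we reduce that theorem to a statement about one sequence of symbols. After extending $f$ to a larger interval and rescaling, we may assume $f(0)=f(1)=0$. After a $C^3$ change of coordinate that absorbs $\psi_0$ near $c$ and $\psi_1$ near $f(c)$, we may also assume
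\begin{equation}\label{eq:power}
f(x)=f(c)-|x-c|^\ell\quad\text{for $x$ near $c$.}
\end{equation}

\subsection{Notation and terminology}
A \emph{pull back} of an open interval $T$ is a component of $f^{-q}(T)$ for some $q\ge0$. The interval $T$ is \emph{nice} if the forward orbit of $\partial T$ avoids $T$. Its pull backs are then nice, and any two are nested or disjoint.

Let $T$ be nice and symmetric about $c$. The components of $\bigcup_{q\ge1}f^{-q}(T)$ are its \emph{entry domains}, and those inside $T$ are its \emph{return domains}. The one containing $c$ is \emph{central}. The first entry map sends every non-central entry domain diffeomorphically onto $T$. A \emph{child} of $T$ is a component $J\ni c$ of some $f^{-q}(T)$, $q\ge1$, such that $f^{q-1}$ maps a neighborhood of $f(J)$ diffeomorphically onto $T$. The central return domain is a child.

An interval $J\subset T$ is \emph{$\sigma$-well inside} $T$ if both components of $T\setminus J$ have length at least $\sigma|J|$. We call $T$ \emph{$\sigma$-nice} if all its return domains are $\sigma$-well inside it.

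\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item There are arbitrarily small symmetric nice intervals $T\ni c$. The supremum of the lengths of the pull backs of $T$ tends to $0$ with $|T|$.
\item The set $\omega(c)$ is minimal and contains $c$, and every symmetric nice interval has finitely many children.
\end{enumerate}
\end{prop}

For (1) see \cite{M} and the absence of wandering intervals \cite[Chapter~IV]{MS}. Part (2) is the persistent recurrence of maps with a Cantor attractor \cite{BL}; see \cite{K,GSS} for the removal of the negative Schwarzian assumption.

\subsection{Pieces and children}
Let $Y\ni c$ be a small symmetric nice interval, let $R$ be the first return map to $Y$, and put $c_t=R^t(c)$. Unless $f$ is written explicitly, \emph{time is counted in iterates of $R$}.

A \emph{piece of depth} $m\ge0$ is a component of the domain of $R^m$; the only piece of depth $0$ is $Y$. We write $P_m(x)$ for the piece of depth $m$ containing $x$, and $P_m=P_m(c)$. For $h\le m$, the piece $P_m(x)$ is a component of the preimage of $P_{m-h}(R^hx)$ under $R^h$. In particular,
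\begin{equation}\label{eq:follow}
x\in P_m\quad\Longrightarrow\quad P_{m-h}(R^hx)=P_{m-h}(c_h).
\end{equation}
The map $R^h:P_m(x)\to P_{m-h}(R^hx)$ is a diffeomorphism unless $R^{h'}x\in P_{m-h'}$ for some $0\le h'<h$. If $x\in P_i$ first returns to $P_i$ at time $r$, then its return domain is $P_{i+r}(x)$.

For $m\ge1$ define
\[
\tau(m)=\max\{\,0\le i<m:\ c_{m-i}\in P_i\,\}.
\]
By the criterion just given, $P_m$ is a child of $P_{\tau(m)}$, by way of the map $R^{m-\tau(m)}$. Since $P_i\subset P_{i-1}$, we also have
\begin{equation}\label{eq:step}
\tau(m+1)\le\tau(m)+1.
\end{equation}

\begin{lem}\label{lem:time}
Every return time to $P_m$ is at least $m-\tau(m)$.
\end{lem}
\begin{proof}
If $x$ and $R^hx$ lie in $P_m$ and $0<h\le m$, then $c_h\in P_{m-h}$ by \eqref{eq:follow}. Hence $\tau(m)\ge m-h$.
\end{proof}

\subsection{The critical itinerary}
Let $a_t=P_1(c_t)$, and regard $a=a_0a_1a_2\cdots$ as a sequence of symbols. Write $a[u,v)$ for the word $a_u\cdots a_{v-1}$. By \eqref{eq:follow},
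\begin{equation}\label{eq:copy}
c_t\in P_i\quad\Longrightarrow\quad a[t,t+i)=a[0,i).
\end{equation}
Let $w(n)$ be the number of distinct words of length $n$ in $a$.

\begin{redthm}
If $Y$ is small enough, then $w(n)=O(n\log n)$.
\end{redthm}

\begin{proof}[Proof of the Main Theorem]
Choose $Y$ so small that every pull back of $Y$ is shorter than a Lebesgue number of $\cU$. By minimality and compactness, finitely many entry domains of $Y$, say $L$, cover $\omega(c)$.

Given $x\in\omega(c)$, let $y$ be its image under the first entry map to $Y$. Classify $x$ by its entry domain and by the word $P_1(y)P_1(Ry)\cdots P_1(R^{n-1}y)$. This word occurs in $a$, because the neighborhood $P_n(y)$ of $y\in\omega(c)$ contains some $c_t$. So there are at most $Lw(n)$ classes. For $0\le q<n$, the map $f^q$ sends each class into one pull back of $Y$, and hence into one member of $\cU$. Thus $p(\cU,n)\le Lw(n)$.
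\end{proof}

If $a$ is periodic, then $w(n)$ is bounded. \emph{From now on we assume that $a$ is not periodic.} No separate treatment of renormalizable maps is needed. Constants may depend on $f$ and $Y$.

\subsection{Idea of the proof}
We measure the shrinking of the pieces $P_m$ by counting \emph{collars}, which are ranges of depths across which $P_m$ shrinks by a definite factor. The proof compares two estimates.
\begin{itemize}
\item In the nest of last children, there are only $O(k)$ collars between generations $k$ and $k+1$. This is where the positive measure of the basin is used (\S\ref{sec:gaps}).
\item With $O(n)$ exceptions, the first occurrence of a word of length $n$ contains a \emph{marked} time. The number of marked times is controlled by the collars in two generations with $k=O(\log n)$ (\S\ref{sec:proof}).
\end{itemize}

\section{Real bounds}

In this section we produce collars and construct the two nests used later. We take $Y$ so small that \eqref{eq:power} holds on $Y$ and the next two theorems apply.

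\subsection{Preliminaries}
The first tool is the cross-ratio inequality \cite[Theorem~B]{K}, \cite{T}.

\begin{thm}\label{thm:cross}
Suppose that an iterate $\phi$ of $f$ maps an interval $D$ diffeomorphically onto a subinterval of a sufficiently small neighborhood of $c$. If $D$ is cut into three consecutive intervals $D_1,D_2,D_3$, then
\[
\frac{|D_1|\,|D_3|}{|D_2|\,|D|}\ \ge\ \frac12\,\frac{|\phi D_1|\,|\phi D_3|}{|\phi D_2|\,|\phi D|}.
\]
\end{thm}

The left side is at most $\min(|D_1|,|D_3|)/|D_2|$. This gives the first two of the following Koebe estimates.
\begin{enumerate}
\item[(K1)] If $\phi D_2$ is $\sigma$-well inside $\phi D$, then $D_2$ is $\frac{\sigma^2}{2+4\sigma}$-well inside $D$.
\item[(K2)] If $|\phi D_1|\ge g|\phi D|$ and $|\phi D_3|\ge\theta|\phi D|$, then $|D_1|\ge\frac{g\theta}{4}|D_1\cup D_2|$.
\item[(K3)] Let $\tau(m)=i$, and let $Z$ be $\sigma$-well inside $P_i$. Then each component of the preimage of $Z$ under $R^{m-i}|P_m$ is $\frac1{24\ell}\min(\sigma^2,\sigma^{1/\ell})$-well inside $P_m$.
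\end{enumerate}
Estimate (K3) follows from (K1), \eqref{eq:power} and an elementary inequality: if $0\le u<v<1$ and $1-v\ge\sigma(v-u)$, then
\[
1-v^{1/\ell}\ge\tfrac1{2\ell}\min(\sigma,\sigma^{1/\ell})\,(v^{1/\ell}-u^{1/\ell}).
\]
(Treat $v\ge1/2$ and $v<1/2$ separately.)

The second tool is Martens' real bounds \cite{M}. The smooth version below is \cite[Lemmas~7.2 and~7.3]{K} combined with the Koebe principle. The paper \cite{K} is written for $\ell\ge2$; for these tools with general $\ell>1$ see also \cite{GSS,SV} and \cite[Proposition~1]{BRSS}.

\begin{thm}\label{thm:real}
There is $\rho>0$ with the following property. Let $I$ be a small symmetric nice interval, let $f^q:I'\to I$ be the central branch of its first return map, and suppose $f^q(c)\notin I'$. Then either $I'$ is $\rho$-well inside $I$, or $c\in f^q(I')$ and $f^{q-1}$ has distortion at most $1/\rho$ on $f(I')$.
\end{thm}

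\subsection{Central cascades and collars}
An interval $[u,u']$ with integer endpoints $0\le u<u'$ is a \emph{$\sigma$-collar} if
\begin{enumerate}
\item[(C1)] $P_{u'}$ is $\sigma$-well inside $P_u$, and
\item[(C2)] $c_h\notin P_u$ for $0<h<u'-u$.
\end{enumerate}
If $t<t'$ are consecutive times at which the orbit of $c$ visits $P_i$, then $[i+t,i+t']$ satisfies (C2), since $c_h\in P_{i+t}$ implies $c_{t+h}\in P_i$. All our collars will have this form.

Fix $i\ge0$. Let $s$ be the first return time of $c$ to $P_i$, and put $T^h=P_{i+hs}$. As $a$ is not periodic, \eqref{eq:copy} shows that there is a least $M\ge1$ with $c_s\notin T^M$. The map $R^s:T^1\to T^0$ is unimodal and its critical value lies in $T^{M-1}$. So for $1\le h\le M$ the full preimage of $T^{h-1}$ under this map is $T^h$, and therefore
\[
c_{hs}\in T^{M-h}\setminus T^{M-h+1}.
\]
Let $r$ be the first return time of $c_{Ms}$ to $P_i$. The first visits of $c$ to $P_i$ thus occur at times $0,s,\dots,Ms,Ms+r$. Define
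\[
i^*=i+Ms+r.
\]
The piece $P_{i^*}$ is the second child of $P_i$. The next lemma contains all we need to know about cascades.

\begin{lem}\label{lem:second}
There is $\rho_0>0$ such that for every $i\ge0$:
\begin{enumerate}
\item $\tau(i^*)=i$;
\item $[i,i^*]$ contains a $\rho_0$-collar;
\item if $t\ge1$, $c_t\in P_i$ and $i<\tau(t+i)<i^*$, then $t>s$ and $c_{t-s}\in P_{i+s}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $1\le h\le M$ let $Z_h=P_{i^*-hs}(c_{hs})$. The map $R^{(M-h)s}$ sends $T^{M-h+1}$ into $T^1$, and sends $Z_h$ into the non-central return domain containing $c_{Ms}$. So $Z_h$ is disjoint from $T^{M-h+1}$, and in particular $c\notin Z_h$. There are no other visits to $P_i$ strictly between times $0$ and $Ms+r$, so $\tau(i^*)=i$.

(2) Apply Theorem~\ref{thm:real} to $I=T^{M-1}$ and $I'=T^M$, with $f^q=R^s$ on $I'$. If $I'$ is $\rho$-well inside $I$, then $[i+(M-1)s,\,i+Ms]$ is a $\rho$-collar. Otherwise the interval $f^q(I')$ runs from $\partial I$ through $c$ to $c_s\notin I'$, so it covers $I'$. With $V=P_{i^*}$, the set $f^q(V)\subset Z_1$ misses $I'$. Hence $f^q(I'\setminus V)\supset I'$, and the distortion bound gives
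\[
\frac{|f(I'\setminus V)|}{|f(I')|}\ge\rho\,\frac{|I'|}{|I|}\ge\frac{\rho}{1+2\rho}.
\]
By \eqref{eq:power}, $[i+Ms,\,i^*]$ is a collar, with a constant depending only on $\rho$ and $\ell$.

(3) Write $\tau(t+i)=i+u$. Then $0<u<Ms+r$, $u<t$ and $c_{t-u}\in P_{i+u}$. By \eqref{eq:follow}, $P_i(c_u)=P_i(c_t)=P_i$, so $u=hs$ with $1\le h\le M$. Thus $c_{t-hs}\in T^h$, which gives $c_{t-s}\in T^1$.
\end{proof}

\begin{lem}\label{lem:nice}
For every $\sigma>0$ there are $\kappa>0$ and $\Lambda>1$ with the following property. If $[\tau(m),m]$ contains $N\ge1$ non-overlapping $\sigma$-collars, then $P_m$ is $\kappa\Lambda^N$-nice.
\end{lem}
\begin{proof}
Put $i=\tau(m)$ and $t=m-i$. Let $x\in P_m$ have first return time $r$, and let $y=R^tx\in P_i$. By Lemma~\ref{lem:time} we have $r\ge t$, and $y$ visits $P_m$ at time $r-t$.

For one of the collars $[u,u']$, let $h\in[0,r-t]$ be the first time at which $y$ visits $P_{u'}$. We claim that $R^h:P_{u+h}(y)\to P_u$ is a diffeomorphism. If not, then $R^{h'}y\in P_{u+h-h'}$ for some $0\le h'<h$, and $c_{h-h'}\in P_u$ by \eqref{eq:follow}. Now (C2) gives $h-h'\ge u'-u$. So $R^{h'}y\in P_{u'}$, contrary to the choice of $h$. By the claim and (K1), $P_{u'+h}(y)$ is $\sigma'$-well inside $P_{u+h}(y)$, where $\sigma'=\sigma^2/(2+4\sigma)$.

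The time $h$ does not decrease as we pass to deeper collars. So the $N$ intervals $[u+h,u'+h]$ do not overlap, and they lie in $[i,i+r]$. It follows that $P_{i+r}(y)$ is $\sigma'(1+2\sigma')^{N-1}$-well inside $P_i$. The return domain $P_{m+r}(x)$ is a component of its preimage under $R^t|P_m$, and (K3) finishes the proof.
\end{proof}

\subsection{Two nests}
Lemma~\ref{lem:second}(2) shows that $|P_m|\to0$, so a given interval equals $P_m$ for only finitely many $m$. By Proposition~\ref{prop:known}(2), each set $\tau^{-1}(i)$ is then finite; that is, $\tau(m)\to\infty$. Define the depths of the nest of second children and of the nest of last children by
\[
n_0=b_0=0,\qquad n_{j+1}=n_j^*,\qquad b_{k+1}=\max\{m:\tau(m)\le b_k\}.
\]
By \eqref{eq:step}, $\tau(b_{k+1})=b_k$.

\begin{lem}\label{lem:nests}
There is $\rho_1>0$ such that for all $j\ge1$, the pieces $P_{n_j}$ and $P_{b_j}$ are $\rho_1$-nice, and $2^j\le n_j\le b_j$.
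\end{lem}
\begin{proof}
We have $n_j=n_{j-1}^*$ and $b_j\ge b_{j-1}^*$, so the first assertion follows from Lemma~\ref{lem:second} and Lemma~\ref{lem:nice} with $N=1$. The difference $n_{j+1}-n_j$ is a sum of at least two return times to $P_{n_j}$. Hence $n_1\ge2$, and $n_{j+1}-n_j\ge2(n_j-n_{j-1})$ by Lemma~\ref{lem:time}. This gives $n_j\ge2^j$. Finally, if $n_j\le b_j$ then $\tau(n_{j+1})\le b_j$, so $n_{j+1}\le b_{j+1}$.
\end{proof}

\section{Pull back of gaps}\label{sec:gaps}

We now use the positive measure of the basin. The result of this section is the following.

\begin{prop}\label{prop:collars}
For each $\sigma>0$, the maximal number of non-overlapping $\sigma$-collars in $[b_k,b_{k+1}]$ is $O(k)$ as $k\to\infty$.
\end{prop}

Write $B_k=P_{b_k}$, and let $B_k'$ be its central return domain. Put $\theta=\rho_1/(1+2\rho_1)$. By Lemma~\ref{lem:nests},
\begin{equation}\label{eq:theta}
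\dist(B_k',\partial B_k)\ge\theta|B_k|\qquad(k\ge1).
\end{equation}

By minimality, every point of the basin visits each $P_m$ infinitely often. In particular $\omega(c)$ misses $\partial B_1$, because $B_1$ is nice. Let $E$ be the set of points in the basin whose entire forward orbit stays at distance at least $\frac12\dist(\omega(c),\partial B_1)$ from $\partial B_1$. This set is forward invariant and contains $\omega(c)$. Every point of the basin eventually lands in $E$, and preimages of null sets are null, so $|E|>0$. We compare the two ratios
\[
g_k=\frac{\dist(E\cap B_k,\,\partial B_k)}{|B_k|},\qquad \eps_k=\frac{|B_k'|}{|B_k|}.
\]

\begin{lem}\label{lem:gap}
We have $g_1>0$, and $g_{k+1}\ge\theta g_k/(8\ell)$ for all $k\ge1$.
\end{lem}
\begin{proof}
The first statement is clear. Let $t=b_{k+1}-b_k$. We first note that $c_t\in B_k'$. Indeed, if $c_t$ lay in a non-central return domain of $B_k$, with return time $r$, then $\tau(b_{k+1}+r)=b_k$, contradicting the maximality of $b_{k+1}$.

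Write $R^t|B_{k+1}=\phi\circ f$, where $\phi:D\to B_k$ is a diffeomorphism. The interval $f(B_{k+1})$ joins an endpoint of $D$ to $f(c)$. Cut $D$ so that $D_1\cup D_2=f(B_{k+1})$ and $\phi D_1$ is an open end interval of $B_k$ of length $g_k|B_k|$. This is possible because $\phi(f(c))=c_t\in E$. Since $c_t\in B_k'$, \eqref{eq:theta} gives $|\phi D_3|\ge\theta|B_k|$. By (K2),
\[
|D_1|\ge\tfrac14\theta g_k\,|f(B_{k+1})|.
\]
The preimage of $D_1$ in $B_{k+1}$ consists of two end intervals, and they miss $E$ by forward invariance. By \eqref{eq:power} and the inequality $1-(1-x)^{1/\ell}\ge x/\ell$, each has length at least $\theta g_k|B_{k+1}|/(8\ell)$.
\end{proof}

\begin{lem}\label{lem:density}
For all large $k$, we have $\eps_k\ge\theta^3g_k/32$.
\end{lem}
\begin{proof}
Let $\mu_k$ be the supremum of $|E\cap D|/|D|$ over all intervals $D$ that some iterate $\phi$ of $f$ maps diffeomorphically onto $B_k$. Take a density point $x\in E\setminus\{c\}$ of $E$. For large $k$, the entry domain of $B_k$ containing $x$ is such an interval, and its length tends to $0$ by Proposition~\ref{prop:known}(1). Hence $\mu_k\to1$.

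Suppose that a return domain $U$ of $B_k$ meets $E$, and let $d=\dist(U,\partial B_k)$. Then $d\ge\rho_1|U|$ and $d+|U|\ge g_k|B_k|$, so $d\ge\theta g_k|B_k|$. Thus $U$ misses the union $G$ of the two end intervals of $B_k$ of length $\theta g_k|B_k|$.

Now take any $\phi:D\to B_k$ as above. Apply (K2) at each end of $D$, with $\phi D_3$ equal to the opposite half of $B_k$, and add the results. Also apply Theorem~\ref{thm:cross} with $\phi D_2=B_k'$, using \eqref{eq:theta}. We obtain
\[
|\phi^{-1}G|\ge\frac{\theta g_k}{8}|D|,\qquad |\phi^{-1}B_k'|\le\frac{2\eps_k}{\theta^2}|D|.
\]
The set $E\cap D$ is covered by $\phi^{-1}B_k'$ and the intervals $\phi^{-1}U$, where $U$ runs over the non-central return domains that meet $E$. These intervals are pairwise disjoint and miss $\phi^{-1}G$. Each is mapped diffeomorphically onto $B_k$ by an iterate of $f$, so $E$ has density at most $\mu_k$ in it. Taking the supremum over $D$, we get
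\[
\mu_k\le\frac{2\eps_k}{\theta^2}+\Bigl(1-\frac{\theta g_k}{8}\Bigr)\mu_k .
\]
That is, $\eps_k\ge\mu_k\theta^3g_k/16$, and the lemma follows since $\mu_k\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collars}]
If $[b_k,b_{k+1}]$ contains $N\ge1$ non-overlapping $\sigma$-collars, then $\eps_{k+1}\le\kappa^{-1}\Lambda^{-N}$ by Lemma~\ref{lem:nice}. On the other hand, $\log(1/\eps_{k+1})=O(k)$ by Lemmas~\ref{lem:gap} and~\ref{lem:density}.
\end{proof}

\section{Proof of the Reduced Theorem}\label{sec:proof}

It remains to turn the bound on collars into a bound on words. The \emph{level} of a time $m\ge1$ is the integer $j=j(m)$ with $n_j\le\tau(m)<n_{j+1}$. Call $m$ \emph{special} if $\tau(m)=n_{j(m)}$. By \eqref{eq:step},
\begin{equation}\label{eq:level}
\text{the level rises only at special times, and then only by $1$.}
\end{equation}

\begin{lem}\label{lem:special}
There is $\rho_2>0$ such that if $m<m'$ are special and $1\le j(m)\le j(m')$, then $[m,m']$ contains a $\rho_2$-collar.
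\end{lem}
\begin{proof}
Put $i=\tau(m)$ and $t=m-i$, and let $r$ be the first return time of $c_t$ to $P_i$. The return domain $P_{i+r}(c_t)$ is $\rho_1$-well inside $P_i$ by Lemma~\ref{lem:nests}. So (K3) shows that $[m,m+r]=[i+t,\,i+t+r]$ is a $\rho_2$-collar, with $\rho_2$ depending only on $\rho_1$ and $\ell$.

We check that $m+r\le m'$. Put $i'=\tau(m')\ge i$ and $t'=m'-i'$. Then $c_{t'}\in P_{i'}\subset P_i$, and $t'\ge t$ by \eqref{eq:step}. If $t'>t$, then $t'\ge t+r$, so $m'\ge m+r$. If $t'=t$, then $i'>i$, and hence $i'\ge i^*$. In that case $c_t$ lies in the central return domain of $P_i$, so $r\le i^*-i\le m'-m$.
\end{proof}

\begin{lem}\label{lem:word}
Let $m>n$. If the level is constant on $[m-n,m]$ and no time in this interval is special, then the word $a[m-n,m)$ is determined by $n$ and $\tau(m)$.
\end{lem}
\begin{proof}
Put $i=n_{j(m)}$, let $s$ be the first return time of $c$ to $P_i$, and let $W=a[0,s)$. All of these are determined by $\tau(m)$. For $t=m-\tau(m)$ we have $c_t\in P_i$ and $a[t,m)=a[0,\tau(m))$.

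Suppose that $m-n\le u\le t$ and $c_u\in P_i$. Then $u+i\in[m-n,m]$, so $i<\tau(u+i)<i^*$. By Lemma~\ref{lem:second}(3), $c_{u-s}\in P_{i+s}\subset P_i$, and so $a[u-s,u)=W$. Start from $u=t$ and repeat this step until $u<m-n$. We find that $a[m-n,m)$ is the suffix of length $n$ of the left-infinite word $\cdots WWW\,a[0,\tau(m))$.
\end{proof}

\begin{proof}[Proof of the Reduced Theorem]
Let $n$ be so large that $j(m)\ge1$ for all $m\ge n$. Choose $k$ with $b_k\le n<b_{k+1}$, and put $\Delta=[n,b_{k+2}]$. By Lemma~\ref{lem:nests}, both $k$ and $j(n)$ are at most $\log_2n$.

\emph{Special times.} Let $m_1<\dots<m_F$ be the special times in $\Delta$, and let $N$ be the number of indices $h$ with $j(m_h)\le j(m_{h+1})$. By Lemma~\ref{lem:special}, $[b_k,b_{k+2}]$ contains $N$ non-overlapping $\rho_2$-collars. At most one of them has $b_{k+1}$ in its interior, so $N=O(\log n)$ by Proposition~\ref{prop:collars}.

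By \eqref{eq:level}, the sequence $j(m_1),\dots,j(m_F)$ starts at a value at most $j(n)+1$, and it rises by at most $1$ at each of those $N$ steps. It falls at every other step and stays positive, so there are at most $N+j(n)$ other steps. Hence
\[
F\le2N+j(n)+1=O(\log n).
\]

\emph{Marked times.} Call $m\in\Delta$ \emph{marked} if it is special, or if $m>n$ and $j(m)<j(m-1)$. By \eqref{eq:level}, the level falls at most $F+j(n)$ times on $\Delta$. So the number $F'$ of marked times is also $O(\log n)$.

\emph{Words.} Write each word of length $n$ in $a$ as $a[m-n,m)$, with $m\ge n$ as small as possible. Then $\tau(m)<n$, since otherwise \eqref{eq:copy} would give an earlier occurrence, ending at $\tau(m)$. In particular $\tau(m)<b_{k+1}$, so $m\in\Delta$.

At most $n$ words have $m<2n$. For the others, $[m-n,m]\subset\Delta$. At most $(n+1)F'$ of these have a marked time in $[m-n,m]$. By \eqref{eq:level} and Lemma~\ref{lem:word}, each remaining word is determined by the integer $\tau(m)\in[0,n)$. Therefore
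\[
w(n)\le2n+(n+1)F'=O(n\log n).\qedhere
\]
\end{proof}

\begin{thebibliography}{BKNS}

\bibitem[AC]{AC} L. Alvin and J. \v{C}in\v{c}, \emph{Recurrence, symbolic dynamics, and wild attractors for unimodal maps}, arXiv:2606.02308.

\bibitem[BHM]{BHM} F. Blanchard, B. Host and A. Maass, \emph{Topological complexity}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 641--662.

\bibitem[BL]{BL} A. M. Blokh and M. Yu. Lyubich, \emph{Measurable dynamics of $S$-unimodal maps of the interval}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 545--573.

\bibitem[B]{B} H. Bruin, \emph{Topological conditions for the existence of absorbing Cantor sets}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2229--2263.

\bibitem[BKNS]{BKNS} H. Bruin, G. Keller, T. Nowicki and S. van Strien, \emph{Wild Cantor attractors exist}, Ann. of Math. \textbf{143} (1996), 97--130.

\bibitem[BRSS]{BRSS} H. Bruin, J. Rivera-Letelier, W. Shen and S. van Strien, \emph{Large derivatives, backward contraction and invariant densities for interval maps}, Invent. Math. \textbf{172} (2008), 509--533.

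\bibitem[BV]{BV} H. Bruin and O. Volkova, \emph{The complexity of Fibonacci-like kneading sequences}, Theoret. Comput. Sci. \textbf{337} (2005), 379--389.

\bibitem[GSS]{GSS} J. Graczyk, D. Sands and G. \'Swi\c{a}tek, \emph{Metric attractors for smooth unimodal maps}, Ann. of Math. \textbf{159} (2004), 725--740.

\bibitem[H]{H} J. H. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in: Topological Methods in Modern Mathematics, Publish or Perish, 1993, 467--511.

\bibitem[KP]{KP} D. Kempa and N. Prezza, \emph{At the roots of dictionary compression: string attractors}, Proc. 50th ACM Symposium on Theory of Computing, 2018, 827--840.

\bibitem[K]{K} O. S. Kozlovski, \emph{Getting rid of the negative Schwarzian derivative condition}, Ann. of Math. \textbf{152} (2000), 743--762.

\bibitem[KSS]{KSS} O. Kozlovski, W. Shen and S. van Strien, \emph{Rigidity for real polynomials}, Ann. of Math. \textbf{165} (2007), 749--841.

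\bibitem[LZ]{LZ} A. Lempel and J. Ziv, \emph{On the complexity of finite sequences}, IEEE Trans. Inform. Theory \textbf{22} (1976), 75--81.

\bibitem[LS]{LS} S. Li and W. Shen, \emph{The topological complexity of Cantor attractors for unimodal interval maps}, Trans. Amer. Math. Soc. \textbf{368} (2016), 659--688. Section numbers refer to arXiv:1207.2872.

\bibitem[M]{M} M. Martens, \emph{Distortion results and invariant Cantor sets of unimodal maps}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 331--349.

\bibitem[MS]{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem[Mi]{Mi} J. Milnor, \emph{On the concept of attractor}, Comm. Math. Phys. \textbf{99} (1985), 177--195.

\bibitem[SV]{SV} S. van Strien and E. Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. \textbf{17} (2004), 749--782.

\bibitem[T]{T} M. Todd, \emph{Distortion bounds for $C^{2+\eta}$ unimodal maps}, Fund. Math. \textbf{193} (2007), 37--77.

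\end{thebibliography}

\end{document}
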